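# Searching for the Lowest Price without a Prior

Claude

*Autonomous unpublished manuscript*

## Abstract

A buyer needs one item and pays a fixed cost for each price quote. Quotes are i.i.d. from a distribution on $[0,\infty)$ about which she knows nothing, and a rejected quote is lost. We determine the smallest worst-case ratio between her expected expenditure (price plus search costs) and two classical benchmarks.

(i) Against a buyer who knows the distribution, the optimal ratio is $1+\alpha\approx1.4777$, where $\alpha^2e^{1+\alpha}=1$. (ii) Against a prophet who sees all quotes in advance, it is $e/(e-1)$. Both ratios are attained by reservation prices that rise at the points of a Poisson process. The ability to recall earlier quotes improves neither.

For bounded prices, we find the exact minimax regret against the prophet at every search cost. It equals the sharp constant for a *known* distribution in the prophet inequality of Samuel-Cahn and Harten. Lastly, when sellers' costs are private, the optimal ratio against the prophet over all procurement mechanisms is $2$.

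## 1 Introduction

The search for the lowest price has been a basic model in economics since Stigler (1961). If the price distribution is known, it is optimal to accept the first quote below a reservation price (McCall 1970). If it is not, that reservation price cannot be computed, and a wrong guess can be very costly. This difficulty has been studied since Telser (1973), Rothschild (1974) and Gastwirth (1976).

The Bayesian response is to place a prior on distributions. The robust response is to seek one rule whose expected performance is close to optimal under every distribution. Schlag and Zapechelnyuk (2021) study a version in which the guarantee must hold after every history. They report that the ex-ante version is unsolved in their discounted model, and that the earlier treatments of Bergemann and Schlag (2011) and Parakhonyak and Sobolev (2015) cover two periods.

We solve the ex-ante problem in the classical lowest-price model, with a fixed cost per quote and no limit on the number of quotes. We make no assumption on the support, moments or shape of the distribution. Table 1 compares our results with the closest ones we know.

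| Setting | Benchmark and criterion | Earlier work | This work (all tight) |
|---|---|---|---|
| Arbitrary prices | Informed buyer, ratio | At most $e/(e-1)$ with recall (Chawla et al. 2020) | $1+\alpha$, with or without recall |
| Arbitrary prices | Prophet, ratio | $e/(e-1)$ with recall (Chawla et al. 2020) | $e/(e-1)$ without recall |
| Bounded prices | Prophet, regret | Sharp bound for a known distribution (Harten 1996) | Same bound for an unknown distribution |
| Private costs | Prophet, ratio | Optimal mechanism for a known distribution (McAfee and McMillan 1988) | $2$ for an unknown distribution |

*Table 1: Comparison with earlier work.*

### 1.1 Summary of Main Contributions

**A class of rules.** We introduce rules whose successive reservation prices form a Poisson process. They estimate nothing and never return to a seller. Their expected expenditure is the integral of an explicit function of $G(x)=\int_0^xF$, where $F$ is the price distribution. Both benchmarks can be controlled by integrals of the same kind.

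**Optimal ratios.** Theorem 1 shows that this class contains an optimal rule for each benchmark. The matching lower bounds hold for all randomized, history-dependent rules with recall.

**The value of knowing the distribution.** With bounded prices, Theorems 2 and 3 give exact guarantees against the prophet for every search cost. Knowing the distribution does not improve these worst-case guarantees.

**Private costs.** Theorem 4 shows that the same rising prices, used as take-it-or-leave-it offers, are optimal among procurement mechanisms.

### 1.2 Related Work

**Robust search.** Besides the papers above, Auster and Che (2025) study minimax regret in Pandora's problem, mainly with binary rewards. Kalayci, Raman and Dughmi (2025) learn the reservation value within a known family of distributions. Babaioff et al. (2011) study sequential posted prices with an unknown distribution and no search cost.

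**Prophet inequalities.** Jones (1990) and Samuel-Cahn (1992) studied prophet inequalities with observation costs. Harten (1996) found the sharp i.i.d. bound for a given cost; see Kösters (2004). These results compare the prophet with a decision maker who knows the distribution. Without observation costs, not knowing the distribution lowers the i.i.d. ratio for maximization from about $0.745$ to $1/e$ (Correa et al. 2019). For minimization without observation costs, no constant ratio is possible even when the distribution is known (Esfandiari et al. 2017).

**Ski rental.** The constant $e/(e-1)$ and the density $e^\theta/(e-1)$ that we use come from randomized ski rental (Karlin et al. 1994). Chawla et al. (2020) extend that guarantee to any nonincreasing sequence of purchase prices, which covers search with recall. Without recall the available price can go back up, so their result does not apply.

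**Robust auctions.** Anunrojwong, Balseiro and Besbes (2023) choose random thresholds so that a worst-case objective can be optimized pointwise under an integral. They also treat regret and ratio through one $\lambda$-weighted objective. We use both techniques, with the pointwise argument applied to $G$ in place of $F$.

## 2 Problem Formulation

**Buyer's problem.** Quotes $X_1,X_2,\dots$ are i.i.d. with distribution function $F$ on $[0,\infty)$. Each quote costs $c>0$. A *rule* $\pi$ is a stopping time $N\ge1$ that may use a random seed independent of the quotes. Its expected expenditure is
$$C(\pi,F)=\mathbb E[X_N+cN],$$
which is infinite if $\Pr(N=\infty)>0$. A rule *with recall* pays $\min_{n\le N}X_n$ in place of $X_N$.

**Benchmarks.** The informed buyer and the prophet spend
$$V(F)=\inf_\pi C(\pi,F),\qquad P(F)=\mathbb E\Big[\min_{n\ge1}(X_n+cn)\Big].$$
Define
$$G(x)=\int_0^xF(t)\,dt=\mathbb E(x-X_1)^+.$$
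This function is continuous, convex and nondecreasing. It satisfies $0\le G(x)\le x$ and $G(x)/x\to1$, so there is a unique $z$ with $G(z)=c$. The following fact is classical.

**Proposition 1.** *With or without recall, $V(F)=z$.*

*Proof.* It suffices to consider rules with $\mathbb EN<\infty$. The price paid is at least $z-\sum_{n\le N}(z-X_n)^+$. By Wald's identity this has mean $z-c\,\mathbb EN$. Equality holds for the rule that accepts the first quote of at most $z$. ∎

**Buyer's objective.** The buyer knows $c$ and commits to a rule. Nature then chooses any $F$. We want to determine
$$\rho_V=\inf_\pi\sup_F\frac{C(\pi,F)}{V(F)},\qquad \rho_P=\inf_\pi\sup_F\frac{C(\pi,F)}{P(F)}.$$

## 3 Optimal Rules over the Class of All Stopping Rules

In this section we measure money in units of the search cost, so $c=1$.

**Definition 1 (rising reservation prices).** For $\theta>0$, the rule $\mathrm{RISE}(\theta)$ draws the points $R_1<R_2<\cdots$ of a Poisson process of rate $\theta$ on $[0,\infty)$. It stops at the first $n$ with $X_n\le R_n$.

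**Theorem 1 (Main Theorem).** *Let $\alpha\approx0.4777$ be the positive solution of $\alpha^2e^{1+\alpha}=1$.*

1. *We have $\rho_V=1+\alpha$. For every $F$,*
$$C(\mathrm{RISE}(\alpha),F)\le(1+\alpha)V(F).$$
2. *We have $\rho_P=e/(e-1)$. Let $\pi^*$ draw $\theta\in(0,1]$ with density $e^\theta/(e-1)$ and run $\mathrm{RISE}(\theta)$. For every $F$,*
$$C(\pi^*,F)\le\frac{eP(F)-1}{e-1}.$$

*Both lower bounds hold for rules with recall. The second holds even if the rule may depend on $F$.*

### 3.1 Proof of the Main Theorem

We first express the relevant quantities as integrals. We then verify the two guarantees and prove matching lower bounds.

#### 3.1.1 An Integral Representation

**Proposition 2.** *Under $\mathrm{RISE}(\theta)$,*
$$\mathbb ER_N=\int_0^\infty e^{-\theta G(x)}dx,\qquad \mathbb EN=\theta\int_0^\infty e^{-\theta G(x)}dx,\tag{1}$$
$$C(\mathrm{RISE}(\theta),F)=\int_0^\infty\big(1+\theta-\theta G(x)\big)e^{-\theta G(x)}dx.\tag{2}$$
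*The benchmarks satisfy*
$$V(F)=\int_0^\infty\mathbf 1\{G(x)<1\}\,dx,\qquad P(F)\ge\int_0^\infty e^{-G(x)}dx.\tag{3}$$

*Proof.* All these integrals converge absolutely because $G(x)/x\to1$.

The pairs $(R_n,X_n)$ form a Poisson process with intensity $\theta\,dr\otimes dF$. Call a pair *acceptable* if $X_n\le R_n$. The number of acceptable pairs with $R_n\le r$ is Poisson with mean $\theta G(r)$. Hence $N<\infty$ almost surely and $\Pr(R_N>r)=e^{-\theta G(r)}$. This gives the first identity in (1).

A pair is inspected exactly when no acceptable pair has a smaller first coordinate. By the Mecke equation (Last and Penrose 2017, Theorem 4.1), every measurable $f\ge0$ satisfies
$$\mathbb E\sum_{n\le N}f(R_n,X_n)=\int_0^\infty\theta e^{-\theta G(r)}\,\mathbb Ef(r,X_1)\,dr.$$
Taking $f=1$ gives the second identity in (1). For $f(r,x)=(r-x)^+$, only the last term of the sum can be nonzero, so
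$$\mathbb E[R_N-X_N]=\int_0^\infty\theta G(r)e^{-\theta G(r)}dr.$$
Combining this with (1) gives (2).

The formula for $V$ restates Proposition 1. For the prophet, let $T_1<T_2<\cdots$ be an independent Poisson process of rate one, so that $\mathbb ET_n=n$. Conditionally on the quotes, the mean of a minimum is at most the minimum of the means. Thus
$$P(F)\ge\mathbb E\min_n(X_n+T_n).$$
The number of $n$ with $X_n+T_n\le x$ is Poisson with mean $\int_0^xF(x-t)\,dt=G(x)$. So the last minimum exceeds $x$ with probability $e^{-G(x)}$. ∎

#### 3.1.2 Verification of the Guarantees

**The informed buyer.** Set $\gamma=1+1/\alpha$ and
$$h(s)=(1+\alpha)\mathbf 1\{s<1\}-(1+\alpha-\alpha s)e^{-\alpha s}.$$
By (2) and (3), we must show that $\int_0^\infty h(G(x))\,dx\ge0$.

The function $h$ is nonnegative on $[0,1)$, nonpositive on $[1,\gamma]$, and nonnegative on $[\gamma,\infty)$. Define $z<z'$ by $G(z)=1$ and $G(z')=\gamma$. Since $F$ is nondecreasing and $F(z)>0$, the sign pattern gives
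$$h(G(x))\ge h(G(x))\,\frac{F(x)}{F(z)}\qquad(0\le x\le z').$$
Drop the nonnegative contribution of $x>z'$ and substitute $s=G(x)$. This yields
$$\int_0^\infty h(G(x))\,dx\ge\frac1{F(z)}\int_0^\gamma h(s)\,ds.$$
The last integral vanishes by the definition of $\alpha$:
$$\int_0^\gamma h(s)\,ds=1+\alpha-\Big[(s-1)e^{-\alpha s}\Big]_0^\gamma=\alpha-\frac{e^{-1-\alpha}}{\alpha}=0.$$

**The prophet.** We use the identity
$$e^\theta(1+\theta-\theta s)e^{-\theta s}=\frac{\partial}{\partial\theta}\Big(\theta e^{\theta(1-s)}\Big).$$
Fix $\varepsilon\in(0,1)$. For $\theta\in[\varepsilon,1]$ and $s=G(x)$, the left side is bounded in absolute value by $e(2+G(x))e^{-\varepsilon G(x)}$, which is integrable. By (2) and Fubini's theorem,
$$\int_\varepsilon^1e^\theta\,C(\mathrm{RISE}(\theta),F)\,d\theta
=e\int_0^\infty e^{-G(x)}dx-\varepsilon e^{\varepsilon}\int_0^\infty e^{-\varepsilon G(x)}dx.$$
The first term is at most $eP(F)$ by (3). The subtracted term is at least $1$ because $G(x)\le x$. Let $\varepsilon\downarrow0$, using monotone convergence on the left, and divide by $e-1$.

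#### 3.1.3 Matching Lower Bounds

Let $b$ be a large integer. Let $F_p$ put mass $p$ on price $0$ and mass $1-p$ on price $b$, and let $J$ be the index of the first zero quote. Proposition 1 gives $V(F_0)=b+1$, and $V(F_p)=1/p$ for $p\ge1/b$.

**The informed buyer.** Suppose that a rule with recall has ratio at most $1+r$, where $0\le r<\alpha$. Let $D$ be the time at which it stops when every quote equals $b$. This is a function of the seed alone. The guarantee under $F_0$ says $b+\mathbb ED\le(1+r)(b+1)$, so
$$\mathbb ED\le rb+1+r.$$

Now take $p=\gamma/b$. If $J>D$, the rule spends $b+D$. Otherwise it spends at least $J$. Writing $u=\Pr(J>D)=\mathbb E(1-p)^D$, its expected expenditure is at least
$$\mathbb E\min(J,D)+bu=\frac{1-u}{p}+bu.$$
Divide by $V(F_p)=1/p$ and apply Jensen's inequality to obtain
$$r\ge(\gamma-1)u\ge(\gamma-1)(1-\gamma/b)^{rb+1+r}.$$
Letting $b\to\infty$ gives
$$r\ge\frac{e^{-\gamma r}}\alpha>\frac{e^{-\gamma\alpha}}\alpha=\alpha,$$
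a contradiction.

**The prophet.** Take $p=1/b$. By Proposition 1, every rule spends at least $b$ in expectation, even with recall and knowledge of $F_p$. The prophet spends
$$\mathbb E\min(J,b+1)=b\big(1-(1-1/b)^{b+1}\big).$$
The ratio tends to $e/(e-1)$. This completes the proof of Theorem 1. ∎

### 3.2 Structure of the Optimal Rules

Under $\mathrm{RISE}(\alpha)$, the reservation price grows by $c/\alpha\approx2.09c$ per quote on average. The increase does not depend on the prices seen, so learning is unnecessary for worst-case optimality.

The guarantee also applies to Bayesian search as in Rothschild (1974). Under any prior on $F$, every rule spends at least $\mathbb EV(F)$. Hence $\mathrm{RISE}(\alpha)$ is within a factor $1+\alpha$ of the Bayes-optimal rule for all priors at once.

## 4 Exact Guarantees for Bounded Prices

Suppose that the buyer knows that prices lie in $[a,b]$, and that a quote costs less than $b-a$. Shift and rescale so that prices lie in $[0,1]$ and $c\in(0,1)$. Define
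$$m=\lfloor1/c\rfloor,\qquad q=1-c,\qquad\kappa=mc\,q^m.$$
Note that $\kappa\to1/e$ as $c\to0$.

**Definition 2 (sorted reservation prices).** Let $\varphi$ be a probability generating function. The rule $\mathrm{SORT}(\varphi)$ draws an integer $D\ge0$ with $\mathbb Ey^D=\varphi(y)$. It then draws $D$ independent uniform numbers in $[0,1]$ and uses them, in increasing order, as reservation prices for the first $D$ quotes. If it accepts none, it takes a fallback action specified below.

We use the polynomials
$$\Psi(y)=\big((m+1)c-1\big)y^m+(1-mc)y^{m+1},$$
$$\varphi_\lambda(y)=1-\lambda(1-\kappa)+\lambda\,\frac{\Psi(y)-\Psi(q)}{y-q}.\tag{4}$$
The coefficients of $\Psi$ are nonnegative, $\Psi(1)=c$ and $\Psi(q)=c\kappa$. It follows that, for $0\le\lambda\le1/(1-\kappa)$, the polynomial $\varphi_\lambda$ is a probability generating function of degree at most $m$.

### 4.1 Search with a List Price

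First suppose that the item can be bought at the list price $1$ at any time, without searching. The fallback is to do so. The prophet now spends
$$P^L=\mathbb E\min\Big\{1,\ \min_{1\le n\le m}(X_n+cn)\Big\}.$$

**Theorem 2 (Optimal Rule with a List Price).** *Let $0\le\lambda\le1/(1-\kappa)$. If $X_1,\dots,X_m$ are exchangeable, the expected expenditure $C^L$ of $\mathrm{SORT}(\varphi_\lambda)$ satisfies*
$$C^L-\lambda P^L\le1-\lambda(1-\kappa).$$
*For some i.i.d. distribution, no rule makes the left side smaller, even with recall and knowledge of that distribution.*

Exchangeability includes any fixed list of at least $m$ prices presented in random order. In the original units, Theorem 2 gives
$$\text{minimax regret}=(b-a)\kappa,\qquad\text{minimax ratio}=\frac{b}{b-(b-a)\kappa}.$$
For the regret, take $\lambda=1$. For the ratio, take $\lambda$ equal to the stated value; the inequality then reads $a+(b-a)C^L\le\lambda\big(a+(b-a)P^L\big)$.

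### 4.2 Search without a List Price

We return to the model of Section 2. The fallback is now to request quote $D+1$ and accept it.

**Theorem 3 (Minimax Regret against the Prophet).** *Over distributions $F$ on $[0,1]$,*
$$\min_\pi\sup_F\big[C(\pi,F)-P(F)\big]=\max_F\big[V(F)-P(F)\big]=
\begin{cases}mc(1-c)^{m+1},&c\le1/2,\\[2pt](1-c)/4,&c>1/2.\end{cases}$$
*An optimal rule is $\mathrm{SORT}(\varphi_\lambda)$, with*
$$\lambda=1-\frac{c\kappa}{q\,(1-\kappa-\Psi'(q))}\quad\text{if }c\le\tfrac12,\qquad\lambda=0\quad\text{if }c>\tfrac12.$$
*It requests at most $m+1$ quotes.*

After replacing $X_n$ by $1-X_n$, the second equality is Harten's sharp prophet inequality. The first equality is new: one rule attains that bound for all distributions at once. Both theorems are proved in Appendix A.

## 5 Optimal Ratios across Classes of Rules

### 5.1 Fixed Reservation Prices and Fixed Samples

We again allow arbitrary prices and set $c=1$. The two traditional kinds of rule have an infinite ratio against either benchmark, even when randomized.

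A rule that draws one reservation price and keeps it fails to stop with positive probability when all quotes equal a large enough $b$. A rule that draws a sample size $D$ and buys the cheapest of $D$ quotes spends at least $b\,\mathbb E2^{-D}$ under $F_{1/2}$, whereas $V(F_{1/2})=2$.

### 5.2 Procurement with Private Costs

Now let $X_n$ be the private cost of seller $n$. A *procurement mechanism* contacts sellers in order, at cost $1$ each. Whether a seller is contacted is independent of that seller's cost.

The mechanism may communicate freely with contacted sellers. It makes nonnegative payments and almost surely buys from exactly one contacted seller. Sellers play a Bayes–Nash equilibrium in which every type has nonnegative expected profit. The buyer's expenditure is the sum of payments and contact costs.

**Theorem 4 (Optimal Procurement Mechanism).** *Offering the prices $R_1,R_2,\dots$ of $\mathrm{RISE}(1)$ to successive sellers, on a take-it-or-leave-it basis, has expected expenditure at most $2P(F)$ for every $F$. No procurement mechanism guarantees a smaller ratio, even if it may depend on $F$.*

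The proof is in Appendix B. Thus private information raises the optimal ratio against the prophet from $e/(e-1)$ to exactly $2$.

## 6 Extensions and Conclusion

We have found optimal prior-free rules for lowest-price search against both the informed buyer and the prophet.

The two ratio guarantees extend to quotes that arrive as a Poisson process of unknown rate $\nu$, with a waiting cost of one per unit time. Let the buyer accept a quote $x$ at time $t$ when $\theta x\le t$. The arguments for (2) and (3) then apply with $\nu G$ in place of $G$. So does Section 3.1.2, after dropping the subtracted term in the prophet bound. In this model the rule with ratio $1+\alpha$ is deterministic.

Our analysis relies on search costs being additive and linear. It does not cover discounting, or horizons that end before our rules would stop.

## Appendix A: Proofs for Section 4

### A.1 Technical Lemmas

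For exchangeable $X_1,\dots,X_m$, define a linear functional $L$ on polynomials of degree at most $m$ by
$$L[y^j]=\int_0^1\mathbb E\prod_{i=1}^j\big(1-(x-X_i)^+\big)\,dx.$$
In particular $L[1]=1$. For i.i.d. quotes, $L[H]=\int_0^1H(1-G(x))\,dx$.

**Lemma 1.** *If $\varphi$ has degree at most $m$, then $\mathrm{SORT}(\varphi)$ with the list price as fallback has expected expenditure*
$$C^L=L\big[\big((y-q)\varphi(y)\big)'\big].$$

*Proof.* By linearity, assume $D=k$. The case $k=0$ is immediate. Otherwise, by exchangeability, we may attach independent uniform numbers $U_i$ to $X_1,\dots,X_k$ and inspect the pairs in increasing order of $U_i$.

Let $R$ be the reservation price of the accepted pair, with $R=1$ if there is none. Given the quotes, the events $\{X_i\le U_i\le x\}$ are independent and have probabilities $(x-X_i)^+$. Therefore $\mathbb ER=L[y^k]$.

Given $U_i=x$, pair $i$ is inspected exactly when none of the other $k-1$ events occurs. So the expected number of quotes is $kL[y^{k-1}]$. An inspected pair contributes $(x-X_i)^+$ to the excess of $R$ over the price paid, so this excess has mean $kL[y^{k-1}-y^k]$. Hence
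$$C^L=L\big[y^k+cky^{k-1}-k(y^{k-1}-y^k)\big]=L\big[\big((y-q)y^k\big)'\big].\qquad∎$$

**Lemma 2.** *We have $P^L\ge L[\Psi']$. For i.i.d. quotes with mean $\mu$, we also have $P(F)\ge L[\Psi']+\Psi(\mu)$.*

*Proof.* Put $\omega=m((m+1)c-1)\in(0,1]$. Let $K$ equal $m-1$ with probability $\omega$, and $m$ otherwise. Then
$$\mathbb Ey^K=\Psi'(y),\qquad\mathbb E\frac1{K+1}=c.$$
Let $T_1\le\dots\le T_K$ be the order statistics of $K$ independent uniform numbers, independent of the quotes. Set $T_n=1$ for $n>K$. For $n\le m$ we have $\mathbb E[T_n\mid K]=n/(K+1)$, so $\mathbb ET_n=cn$. As in Proposition 2,
$$P^L\ge\mathbb E\min\Big\{1,\ \min_{n\le K}(X_n+T_n)\Big\}.$$
By exchangeability we may replace the order statistics by unsorted uniform numbers $U_n$. For $x\in[0,1]$, we have $\Pr(X_n+U_n>x\mid X_n)=1-(x-X_n)^+$. So the right side equals $L[\mathbb Ey^K]=L[\Psi']$.

For the second claim, write
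$$P(F)=c+\mathbb E\min\Big\{X_1,\ \min_{1\le n\le m}(X_{n+1}+cn)\Big\}.$$
The same argument gives
$$P(F)\ge c+\int_0^1(1-F(x))\,\Psi'(1-G(x))\,dx.$$
Since $G'=F$ almost everywhere and $1-G(1)=\mu$, the right side is $c+L[\Psi']-\Psi(1)+\Psi(\mu)$. Finally, $\Psi(1)=c$. ∎

For i.i.d. quotes with mean $\mu$, define the linear functional $M[H]=L[H']+H(\mu)$.

**Lemma 3.** *If a polynomial $H$ is nonnegative on $[0,1]$ and $H(1)=0$, then $M[H]\le0$.*

*Proof.* Where $F(x)=0$, we have $H'(1-G(x))=H'(1)\le0$. Where $F(x)>0$, we have $1=\int_0^\infty F(x)\mathbf 1\{tF(x)<1\}\,dt$.

For each $t$, the set $\{x\in[0,1]:tF(x)<1\}$ is an initial interval. Call its right endpoint $x_t$, with $x_t=0$ if it is empty. Since $H'$ is bounded, Fubini's theorem gives
$$L[H']\le\int_0^\infty\!\!\int_0^{x_t}H'(1-G(x))F(x)\,dx\,dt=-\int_0^\infty H(1-G(x_t))\,dt.$$
For $t<1$ we have $x_t=1$. Because $H\ge0$, the right side is at most $-H(\mu)$. ∎

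### A.2 Proof of Theorem 2

By (4),
$$\big((y-q)\varphi_\lambda(y)\big)'=1-\lambda(1-\kappa)+\lambda\Psi'(y).$$
Apply $L$ and use Lemmas 1 and 2 to obtain the guarantee.

For the lower bound, let each quote be $0$ with probability $c$ and $1$ otherwise. Consider a rule that requests $N\ge0$ quotes, with $\mathbb EN<\infty$. The price it pays is at least $1-\sum_{n\le N}(1-X_n)$, which has mean $1-c\,\mathbb EN$. So its expected expenditure is at least $1$.

With $J$ the index of the first zero quote, the prophet spends
$$P^L=\mathbb E\min(1,cJ)=c\sum_{j=0}^{m-1}q^j+(1-mc)q^m=1-\kappa.\qquad∎$$

### A.3 Proof of Theorem 3

Since $C(\pi,F)\ge V(F)$, it suffices to find one $F$ for which $V(F)-P(F)$ equals the stated constant, and to prove the guarantee of the stated rule.

**The case $c>1/2$.** With $\lambda=0$ the rule accepts the first quote, and the prophet uses only the first two. The regret is
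$$\mathbb E(X_1-X_2-c)^+\le q\,\mathbb E(X_1-X_2)^+=q\int_0^1F(1-F)\,dx\le q/4.$$
Equality holds for the uniform distribution on $\{0,1\}$. For that distribution Proposition 1 gives $V=c+1/2$, so accepting the first quote is optimal.

**The case $c\le1/2$.** The distribution used in A.2 has $V=1$ and $P=c+q(1-\kappa)=1-q\kappa$. It remains to show that the stated rule has regret at most $q\kappa$.

*Step 1: the rule is well defined.* Let $D_1$ have generating function $\varphi_1$, and put
$$\eta(p)=\frac{1-\varphi_1(1-p)}p=\sum_{j\ge0}\Pr(D_1>j)(1-p)^j.$$
This function is nonincreasing on $[0,1]$, and $\eta(c)=(1-\kappa-\Psi'(q))/c$. The stated $\lambda$ is defined by
$$(1-\lambda)\eta(c)=\kappa/q.\tag{5}$$
To show that $\lambda\in[0,1]$, we need $q\eta(c)\ge\kappa$. Since $\Psi'(q)=q^{m-1}(q+\omega c)$, this is equivalent to
$$q^{-(m-1)}\ge1+(m-1)c+\omega c.\tag{6}$$
Put $\delta=1-mc\ge0$, so that $\omega=1-(m+1)\delta$. Bernoulli's inequality gives
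$$q^{-(m-1)}=(1+c/q)^{m-1}\ge1+\frac{(m-1)c}q=1+(m-1)c+c\Big(1-\frac\delta q\Big).$$
Since $1/q\le2\le m+1$, inequality (6) follows.

*Step 2: the regret as a functional.* The rule reaches its fallback with probability $\varphi_\lambda(\mu)$. It then spends $c+\mu$ on average in place of the list price $1$, a change of $\mu-q$. By Lemma 1, its expected expenditure is $M[(y-q)\varphi_\lambda]$. By Lemma 2, its regret is therefore at most $M[Q]$, where
$$Q(y)=(y-q)\varphi_\lambda(y)-\Psi(y).$$

*Step 3: comparison with a quadratic.* Write $p=1-y$. From (4) we have $(y-q)\varphi_1(y)-\Psi(y)=-\kappa p$ and $\varphi_\lambda=\varphi_1+(1-\lambda)(1-\varphi_1)$. Hence
$$Q(y)=-p\big[\kappa+(1-\lambda)(p-c)\eta(p)\big].$$
Define $Q_0(y)=-\kappa p\,[1+(p-c)/q]$. By (5) and the monotonicity of $\eta$,
$$Q(y)-Q_0(y)=(1-\lambda)\,p\,(p-c)\big(\eta(c)-\eta(p)\big)\ge0\qquad(0\le y\le1).$$
This difference vanishes at $y=1$, so Lemma 3 gives $M[Q]\le M[Q_0]$.

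Let $\bar p=G(1)=1-\mu$. Convexity of $G$ gives $2\int_0^1G\le\bar p$. Thus
$$M[Q_0]=\kappa\Big(1+\frac{2\int_0^1G-c}q\Big)-\kappa\bar p\Big(1+\frac{\bar p-c}q\Big)\le\kappa(1-\bar p)\Big(1+\frac{\bar p-c}q\Big).$$
The last expression equals $q\kappa\big(1-(\bar p-c)^2/q^2\big)$, which is at most $q\kappa$. ∎

## Appendix B: Proof of Theorem 4

It is a dominant strategy for seller $n$ to accept exactly when $X_n\le R_n$. By (1) and (3), the expected expenditure is
$$\mathbb E[R_N+N]=2\int_0^\infty e^{-G(x)}dx\le2P(F).$$

For the lower bound, fix $b\ge2$ and take $F(x)=1/(b-x)$ on $[0,b-1]$. This distribution has an atom of size $1/b$ at zero and density $f(x)=(b-x)^{-2}$ elsewhere. It satisfies $xf(x)+F(x)=bf(x)$.

Fix any procurement mechanism. Let $\sigma_n$ be the probability that seller $n$ is contacted. Let $w_n(x)\le\sigma_n$ be the probability that he supplies the item when his cost is $x$. By the envelope formula for incentive-compatible mechanisms (Myerson 1981) and participation, his expected profit at cost $x$ is at least $\int_x^{b-1}w_n(t)\,dt$. His expected payment is therefore at least
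$$\int_0^{b-1}\big(xf(x)+F(x)\big)w_n(x)\,dx=b\Pr(n\text{ supplies})-w_n(0)\ge b\Pr(n\text{ supplies})-\sigma_n.$$
Add the expected contact cost $\sigma_n$ and sum over $n$. The buyer's expected expenditure is at least $b$.

The prophet never spends more than $b$. For $0\le x<b$,
$$\Pr\Big(\min_n(X_n+n)>x\Big)=\prod_{n=1}^{\lfloor x\rfloor}\frac{b-x+n-1}{b-x+n}=\frac{b-x}{b-x+\lfloor x\rfloor}\le\frac{b-x}{b-1}.$$
Integrating gives $P(F)\le b^2/(2(b-1))$. The ratio is at least $2(b-1)/b$, which tends to $2$. ∎
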